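\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G_m}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\zero}{{\hat0}}
\newcommand{\one}{{\hat1}}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Om}{\Omega^\infty}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Subspace arrangements: homotopical aspects]
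{Subspace arrangements over finite fields: Homotopical aspects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner and Ekedahl showed that the $\ell$-adic cohomology of a subspace
arrangement over a finite field, with the eigenvalues of Frobenius, can be read
off from the intersection semilattice and its dimension function. We show that,
over any field, these data determine the unstable motivic homotopy type of the
union. Over any perfect field they determine the motivic homotopy type of the
complement, affine or projective, after one simplicial suspension, and this
suspension cannot be omitted. In the affine case the suspension is a wedge of
finite complexes smashed with powers of $\G$. It follows in particular that the
suspension of the complement of a real arrangement is a combinatorial invariant.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is how much of the geometry of a subspace arrangement over a field
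is fixed by its combinatorics. Before stating the results we recall the theorem
that they extend and the language in which they are expressed.

Let $\Aa$ be a finite set of proper affine subspaces of $\A^n$, or of proper
linear subspaces of $\PP^n$, over a field $k$. Write $V_\Aa$ for their union and
$M_\Aa$ for its complement. The nonempty intersections of members of $\Aa$,
called \emph{flats}, form under reverse inclusion a semilattice $L_\Aa$, whose
least element $\zero$ is the ambient space. Let $d(p)$ and $c(p)$ be the
dimension and codimension of the flat $p$. The pair $(L_\Aa,d)$ is the
\emph{combinatorial type} of $\Aa$. Put $P=L_\Aa\setminus\{\zero\}$ and
$P^{\ge j}=\{p\in P\mid d(p)\ge j\}$, and let $\Delta$ denote the order complex.

For a projective arrangement over $\F_q$, Bj\"orner and Ekedahl \cite{BE} proved
that the Frobenius map $F$ satisfies
\begin{equation}\label{BEformula}
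\det\bigl(1-tF\mid H^i(V_\Aa,\Q_\ell)\bigr)
=\prod_{j\ge0}(1-q^jt)^{\beta_{i-2j}(\Delta(P^{\ge j}))},
\end{equation}
where $\beta_i$ is the $i$-th Betti number. They gave similar formulas for
complements.

Varieties over $k$ have homotopy types, which are objects of the category
$\HH(k)$ of Morel and Voevodsky \cite{MV}. Simplicial complexes are also objects
of $\HH(k)$. The homotopy type of a variety determines its $\ell$-adic
cohomology with the Galois action, and it also carries non-abelian information
such as the $\A^1$-homotopy sheaves. Our first result lifts \eqref{BEformula} to
this level.

\begin{Thm}\label{A}
For a projective arrangement $\Aa$ over any field $k$ there is an equivalence in
$\HH(k)$
\[
V_\Aa\;\simeq\;\bigcup_{j\ge0}\Delta(P^{\ge j})\times\PP^j,
\]
where the union is taken inside $\Delta(P)\times\PP^n$ and
$\PP^0\subset\PP^1\subset\cdots$ is the standard flag.
\end{Thm}

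For the complex topology a model of this kind is due to Ziegler and
\v{Z}ivaljevi\'c \cite{ZZ}, see also \cite{WZZ}. It is obtained by a general
position argument. Over a finite field there may be no flag in general position,
and we use a stable range theorem from commutative algebra instead.

The homotopy type of the complement is not combinatorial. Over $\C$ this is a
theorem of Rybnikov \cite{Ry}, and in $\HH(k)$ it fails already for three points
on a line (Section 6). Our main result is that a single suspension removes the
failure. We write $SX$ for the unreduced simplicial suspension of $X$.

\begin{Thm}\label{B}
For an affine arrangement $\Aa$ over a perfect field $k$ there is a pointed
equivalence in $\HH(k)$
\[
SM_\Aa\;\simeq\;\bigvee_{p\in P}\G^{\wedge c(p)}\wedge X_p .
\]
Here $X_p$ is a finite CW complex whose homotopy type depends only on the
interval $[\zero,p]$ and the function $c$ on it. It is a Spanier--Whitehead dual
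of the suspended open interval:
$\Si X_p\simeq\Map\bigl(S\Delta(\zero,p),S^{c(p)}\bigr)$.
\end{Thm}

\begin{Thm}\label{C}
If $\Aa$ and $\Aa'$ are projective arrangements of the same combinatorial type
over a perfect field $k$, then $SM_\Aa\simeq SM_{\Aa'}$ in $\HH(k)$.
\end{Thm}

Theorem \ref{B} is an unstable form of the formula of Goresky and MacPherson
\cite{GM}. The earlier forms known to us that apply to all arrangements are
stable ones. Over $\R$ the stable homotopy type of $M_\Aa$ was found by
Vassiliev (see \cite{Va}) and in \cite{ZZ}. Deligne, Goresky and MacPherson
\cite{DGM} treated \'etale cohomology. Chatzistamatiou \cite{Ch} decomposed the
motive of $M_\Aa$ by means of a transverse arrangement, which over a finite
field exists in general only after a field extension. Normal crossing hyperplane
arrangements are treated stably in \cite{DDO}. Splittings after one suspension
were known for coordinate arrangements, by Bahri, Bendersky, Cohen and Gitler
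\cite{BBCG} and motivically by Hornslien \cite{Ho}, and suspensions of
complements in the classical topology were studied by Schaper \cite{Sa}.

A suspension destroys cup products, so on these we add nothing to
\cite{DGM,Ch,Sc}. We also leave open whether Theorems \ref{B} and \ref{C} hold
over imperfect fields.

Section 2 fixes notation and lists the results from motivic homotopy theory that
we use. Theorem \ref{A} is proved in Section 3. Section 4 contains the main tool,
a desuspension theorem for diagrams over a semilattice. It is applied in Section
5 to prove Theorems \ref{B} and \ref{C}. In Section 6 we recover the formulas of
\cite{BE}, pass to real and complex points, and show that the suspension is
needed.

\section{Preliminaries}

When a flat $p$ is regarded as a variety we denote it by $K_p$. For a poset $L$
the symbols $L_{\ge p}$, $L_{<p}$, $L_{\not\ge p}$ have the obvious meaning. An
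\emph{ideal} is a subset closed downwards, a \emph{filter} is a subset closed
upwards, and $\mu$ is the M\"obius function.

We work in $\infty$-categories, so limits and colimits are homotopy limits and
colimits. The category $\HH(k)$ is the localisation of presheaves of spaces on
smooth $k$-schemes at Nisnevich covers and at $\A^1$. A variety, smooth or not,
stands for the presheaf it represents. \emph{Motivic spectra} are always
$S^1$-spectra; we never invert $\G$, which is pointed by $1$. A space or spectrum
is \emph{$m$-connective} if its homotopy groups, or homotopy sheaves, vanish in
degrees below $m$.

For an open immersion $U\subset U'$, the suspension $SU$ is the pushout of
$*\leftarrow U'\to U'/U$, and $\Sigma U_+$ is the cofibre of $U'_+\to U'/U$.
Hence, if $U'_+\to U'/U$ is null-homotopic,
\begin{equation}\label{split}
SU\simeq SU'\vee U'/U,\qquad \Sigma U_+\simeq\Sigma U'_+\vee U'/U .
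\end{equation}

We use the following facts. In (F2)--(F6) the field is perfect. For finite fields
they rely on the form of Gabber's lemma proved in \cite{HK}.

\begin{enumerate}
\item[(F1)] If $Z\subset X$ is a closed immersion of smooth varieties, of
codimension $c$, then $X/(X\setminus Z)$ is the Thom space of the normal bundle,
naturally for transverse maps \cite[\S3, Thm.~2.23]{MV}, \cite{Hy}. For a trivial
normal bundle this is $S^c\wedge\G^{\wedge c}\wedge Z_+$.
\item[(F2)] Motivic localisation preserves $m$-connectivity of spaces and of
spectra, and the classifying space of the fundamental sheaf of a motivic space is
local \cite{M1}, \cite[Thms.~6.1, 6.38]{M2}. In particular a Thom space of rank
$c$ is $c$-connective.
\item[(F3)] Motivic localisation preserves fibre sequences with simply connected
base \cite[Thm.~6.53]{M2}, \cite[\S2.3]{AWW}. Applying this to the path
fibrations of the spaces $\Om\Sigma^iB$, one sees that it commutes with $\Om$ on
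connected presheaves of spectra $B$.
\item[(F4)] Every pointed map from $\G^{\wedge j}$ to a connected motivic space
is null-homotopic \cite[Thm.~6.13]{M2}.
\item[(F5)] A map of simply connected motivic spaces is an equivalence if $\Si$
takes it to an equivalence \cite{ABH}.
\item[(F6)] If $X$ is smooth and $X\setminus U$ is closed of codimension at least
two, then $X/U$ is simply connected.
\end{enumerate}

In (F6), connectedness is \cite[Lemma 6.1.4]{M1}. Let $G$ be the fundamental
sheaf. Stratifying $X\setminus U$ by smooth varieties exhibits $X/U$ as an
iterated extension of Thom spaces of rank at least two. The space of pointed maps
from each of these to $BG$ is contractible. The same then holds for $X/U$, so $G$
is trivial.

We say that an ordinary or motivic spectrum $E$ has \emph{dimension $\le m$} if
$[E,B]=0$ for every $(m+1)$-connective $B$. This property is closed under
extensions. By (F4), $S^m\wedge\G^{\wedge j}$ has dimension $\le m$ for every
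$j$.

\section{The homotopy type of the union}

In this section $k$ is any field. Let
$R_m=k[t_0,\dots,t_m]/(t_0+\dots+t_m-1)$ be the coordinate ring of the algebraic
$m$-simplex. Its boundary is defined by $g=t_0\cdots t_m$.

\begin{Lem}\label{extend}
Let $m\le b-a$. A $b\times a$ matrix over $R_m/(g)$ having rank $a$ at every
point lifts to a matrix over $R_m$ having rank $a$ at every point.
\end{Lem}

\begin{proof}
We use the following theorem, see \cite{EE}. Let $Q$ be a projective module over
a noetherian ring $R$, of rank greater than $\dim R$, and let $s\in Q$ vanish
nowhere on the zero set of $g\in R$. Then $s+gs'$ vanishes nowhere for some
$s'\in Q$.

By induction on $a$ we may assume that the first $a-1$ columns have been lifted.
Their cokernel $Q$ is projective of rank $b-a+1>m$. Apply the theorem to the
image in $Q$ of any lift of the last column.
\end{proof}

\begin{Prop}\label{flag}
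Let $\mathcal W$ be a finite set of nonzero subspaces of a finite-dimensional
vector space, ordered by inclusion. The diagram $W\mapsto\PP(W)$ in $\HH(k)$ is
equivalent to the diagram $W\mapsto\PP^{\dim W-1}$ with the standard inclusions.
\end{Prop}

\begin{proof}
For each chain $\sigma=(W_0\subsetneq\dots\subsetneq W_m)$ in $\mathcal W$ we
choose a linear map $\varphi_\sigma\colon W_0\to R_m^{\dim W_m}$, injective at
every point of the simplex. We require that on the face $t_i=0$ it agrees with
the map chosen for the $i$-th face of $\sigma$. Here the latter is restricted to
$W_0$ if $i=0$, and followed by the standard inclusion if $i=m$. For $m=0$ take
any isomorphism. For $m>0$ the maps prescribed on the faces are compatible, so
they define a matrix over $R_m/(g)$. Since $m\le\dim W_m-\dim W_0$, Lemma
\ref{extend} provides $\varphi_\sigma$.

Let $\tilde K(W)$ be the simplicial presheaf obtained by gluing the products
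$\PP(W_0)\times\Delta^m$ over all chains with $W_m\subseteq W$. This is the
Bousfield--Kan homotopy colimit \cite{BK} over the members of $\mathcal W$
contained in $W$. Let $\Sing$ be the singular construction formed with algebraic
simplices. The projections and the $\varphi_\sigma$ give maps, natural in $W$,
\[
\PP(W)\longleftarrow\tilde K(W)\overset{\varphi}{\longrightarrow}
\Sing\PP^{\dim W-1}\longleftarrow\PP^{\dim W-1}.
\]
The right-hand map is an equivalence \cite[\S2.3]{MV}. The left-hand map is an
equivalence because $W$ is terminal in the index poset, and the chain $(W)$ gives
a section of it. On this section $\varphi$ is an isomorphism followed by the
right-hand map. So $\varphi$ is an equivalence too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A connected smooth scheme $U$ is integral, so every map $U\to V_\Aa$ factors
through a flat, and there is a smallest such flat. The fibres of
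$\operatorname{colim}_{p\in P}K_p(U)\to V_\Aa(U)$ are therefore cones, and
$V_\Aa\simeq\operatorname{colim}K_p$. By Proposition \ref{flag} we may replace
$K_p$ by $\PP^{d(p)}$. The Bousfield--Kan model of the resulting colimit is the
union in the theorem.
\end{proof}

\section{Diagrams over a semilattice}

Let $L$ be a finite poset with least element $\zero$, in which any two elements
with a common upper bound have a join. Let $c\colon L\to\Z$ be strictly
increasing, with $c(\zero)=0$ and
\begin{equation}\label{subadd}
c(p\vee q)\le c(p)+c(q).
\end{equation}
Codimension has these properties. A \emph{diagram} is a covariant functor on $L$.
We treat two settings together: ordinary spaces and spectra, and motivic spaces
and spectra over a perfect field.

The model for what follows is the borderline case of the Freudenthal theorem: a
stable map from a one-dimensional complex to a connected space desuspends. We
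shall measure the dimension and connectivity of a diagram against $c$, as one
does with a perversity. In this sense the suspended complement of an arrangement
will be both connected and one-dimensional.

For a spectrum $B$ and a convex subset $I\subseteq L$, let $B_I$ be the diagram
that is constant with value $B$ on $I$ and zero elsewhere. We abbreviate
$B_{L_{\ge p}}$ to $B_{\ge p}$, and so on. For a diagram of spectra $E$ and an
ideal $D$ put $E(D)=\operatorname{colim}_DE$, and define a new diagram by
\[
E^\sharp(p)=\cof\bigl(E(L_{\not\ge p})\to E(L)\bigr).
\]
The next lemma is a familiar form of Verdier duality for finite posets.

\begin{Lem}\label{sharp}
Let $D$ be an ideal.
\begin{enumerate}
\item $\Map(E,B_D)=\Map(E(D),B)$ and $\Map(E,B_{\ge p})=\Map(E^\sharp(p),B)$.
\item The functor $\sharp$ is an equivalence and takes $B_{\ge p}$ to
$B_{\le p}$.
\item There is a natural fibre sequence
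$E(D)\to E(L)\to\lim_{L\setminus D}E^\sharp$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The diagram $B_D$ is right Kan extended from $D$. For the second formula use
the fibre sequence $B_{\ge p}\to B_L\to B_{\not\ge p}$.

(2) The diagram $B_{\ge p}$ is left Kan extended from $p$. So $B_{\ge p}(D)$ is
$B$ if $p\in D$ and zero otherwise, whence $(B_{\ge p})^\sharp=B_{\le p}$. Both
$\Map(B_{\ge p},B'_{\ge q})$ and $\Map(B_{\le p},B'_{\le q})$ are $\Map(B,B')$ if
$q\le p$ and zero otherwise, compatibly with $\sharp$. Every diagram $T$ is a
finite iterated extension of the diagrams $T(p)_{\{p\}}$. By induction on $p$,
each of the two families therefore generates all diagrams under shifts and
extensions.

(3) For $q\notin D$ we have $D\subseteq L_{\not\ge q}$, which gives the sequence.
For $E=B_{\ge p}$ it reads $B\to B\to0$ or $0\to B\to B$, and this suffices.
\end{proof}

If $Z$ is a filter containing $p$, the fibre sequence
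$B_{\{p\}}\to B_{\le p}\to B_{<p}$ gives, naturally in $Z$,
\begin{equation}\label{limit}
\textstyle\lim_ZB_{\{p\}}\simeq\Map\bigl(S\Delta(Z_{<p}),B\bigr).
\end{equation}
Let $E_p$ be the diagram of ordinary spectra with
$E_p^\sharp=(S^{c(p)+1})_{\{p\}}$. Then $E_\zero$ is constant with value $S^1$.
For $p\ne\zero$, Lemma \ref{sharp}(3) and \eqref{limit} give $E_p(r)=0$ if
$p\le r$, and otherwise
\begin{equation}\label{Ep}
E_p(r)\simeq\Map\bigl(S\Delta\{q<p\mid q\not\le r\},\,S^{c(p)}\bigr).
\end{equation}
Under $\sharp$, left Kan extension from an ideal corresponds to extension by
zero. So the restriction of $E_p$ to an ideal containing $p$ is the diagram $E_p$
formed in that ideal.

We say that $E$ has \emph{level $\ge n$} if $E^\sharp(p)$ is $(c(p)+n)$-connective
for all $p$. This property is closed under colimits and extensions, and
suspension raises the level by one. A diagram of $j$-connective spectra has level
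$\ge j-\max c$.

\begin{Lem}\label{level}
\begin{enumerate}
\item A diagram has level $\ge n$ if and only if it is a finite iterated
extension of diagrams $B_{\ge p}$ with $B$ being $(c(p)+n)$-connective.
\item If $E$ and $E'$ have level $\ge n$ and $\ge n'$, then $E\wedge E'$ has level
$\ge n+n'$.
\item Suppose that $E^\sharp(p)$ has dimension $\le c(p)+1$ for all $p$. Then
$[E,F]=0$ for all $F$ of level $\ge2$.
\item Suppose that $E(L_{\not\ge p})$ has dimension $\le c(p)$ for all $p$. Then
$[E,F']=0$ for all $F$ of level $\ge2$, where $F'=\fib(F\to F(L)_L)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The diagrams named have level $\ge n$ by Lemma \ref{sharp}(2). Conversely it
suffices to show that, for $(c(p)+n)$-connective $B$, the diagram $B_{\{p\}}$ is
an iterated extension of diagrams $B'_{\le q}$ with $B'$ being
$(c(q)+n)$-connective. This follows by induction on $p$ from the fibre sequence
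$(\Sigma^{-1}B)_{<p}\to B_{\{p\}}\to B_{\le p}$, because $c(q)\le c(p)-1$ for
$q<p$.

(2) The product $B_{\ge p}\wedge B'_{\ge q}$ is $(B\wedge B')_{\ge p\vee q}$, or
zero if the join does not exist. Now use (1) and \eqref{subadd}.

(3), (4) By (1) we may take $F=B_{\ge p}$ with $B$ being $(c(p)+2)$-connective.
Then $F'=(\Sigma^{-1}B)_{\not\ge p}$, and both claims follow from Lemma
\ref{sharp}(1).
\end{proof}

\begin{Lem}\label{pure}
Suppose that $E^\sharp(p)\simeq S^{c(p)+1}\wedge G_p$ for all $p$, where $G_p$ is
a finite wedge of spaces $\G^{\wedge j}$ (in the ordinary setting, of copies of
$S^0$). Then $E\simeq\bigvee_pE_p\wedge G_p$.
\end{Lem}

\begin{proof}
$E$ is an iterated extension of the diagrams $E_p\wedge G_p$. These have level
$\ge1$ and satisfy the hypothesis of Lemma \ref{level}(3), so the connecting maps
vanish.
\end{proof}

In the next two lemmas, diagrams in the motivic setting take values in
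presheaves, and all constructions are made on sections. \emph{Pointwise}
connectivity refers to these sections. The level is measured after motivic
localisation, which preserves colimits, smash products and connectivity.

\begin{Lem}\label{counit}
Let $F$ be pointwise $j$-connective and of level $\ge n$, where $j,n\ge1$. Then
the fibre of $\Si\Om F\to F$ is pointwise $2j$-connective and of level $\ge2n$.
\end{Lem}

\begin{proof}
The Goodwillie tower of $\Si\Om$ has the counit as its first stage and
$(F^{\wedge m})_{h\Sigma_m}$ as its $m$-th layer. On connected spectra the
connectivity of the map to the $m$-th stage tends uniformly to infinity with $m$,
see \cite{AK}. The $m$-th layer is pointwise $mj$-connective, and it has level
$\ge mn$ by Lemma \ref{level}(2). For large $m$ the remainder also has level
$\ge2n$.
\end{proof}

\begin{Lem}\label{key}
Let $Z$ be a pointwise simply connected diagram of pointed spaces, and let
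$E\to\Si Z\to F$ be a fibre sequence. Suppose that $E$ has level $\ge1$, and that
$F$ has level $\ge2$ and is pointwise $j$-connective with $j\ge3$. Put
$Z'=\fib(Z\to\Om F)$. Then $Z'$ is pointwise simply connected, and the fibre of
the induced map $\Si Z'\to E$ has level $\ge2$ and is pointwise
$(j+1)$-connective.
\end{Lem}

\begin{proof}
The first claim is clear. Let $R$ be the cofibre of $\Si Z'\to E$. It is the
fibre of the composite
\[
\Si(Z/Z')\longrightarrow\Si\Om F\longrightarrow F .
\]
By Lemma \ref{counit} the fibre of the second map has level $\ge4$ and is
pointwise $2j$-connective.

For the first map put $G=\Om\Sigma^{-1}F$. It is pointwise $(j-1)$-connective,
and $\Si G$ has level $\ge1$ by Lemma \ref{counit}. The space $Z$ is the bar
construction for the action of $G$ on $Z'$, and $\Om F$ is the bar construction
for the action on a point. The skeleta filter $Z/Z'$ with quotients
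$\Sigma^mG^{\wedge m}\wedge Z'_+$ and $\Om F$ with quotients
$\Sigma^mG^{\wedge m}$, for $m\ge1$. So the fibre of the first map is filtered
with quotients $\Si\Sigma^mG^{\wedge m}\wedge Z'$, $m\ge1$. These are pointwise
$(j+2)$-connective, and hence so is $R$.

Now $\Si Z'$ has level $\ge a$ for some integer $a$, as it is pointwise
connective. The quotients above then have level $\ge a+2$, so $R$ has level
$\ge\min(a+2,4)$. It follows that $\Si Z'=\fib(E\to R)$ has level
$\ge\min(a+1,1)$. Repeating the argument, we may take $a=1$. Then $R$ has level
$\ge3$, and the fibre $\Sigma^{-1}R$ is as claimed.
\end{proof}

We use Lemma \ref{key} to build two towers, in the manner of Bousfield and Kan
\cite{BK}. The first desuspends maps and the second desuspends objects.

\begin{Thm}\label{lift}
Let $X$ and $Y$ be diagrams of pointed spaces, ordinary or motivic, and let
$f\colon\Si X\to\Si Y$ be a map. Suppose that the values of $Y$ are simply
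connected and that $\Si Y$ has level $\ge1$. Suppose also one of the following.
\begin{enumerate}
\item[(a)] $(\Si X)^\sharp(p)$ has dimension $\le c(p)+1$ for all $p$.
\item[(b)] $L$ has a greatest element $\one$, the map $f(\one)$ is $\Si u$ for
some $u\colon X(\one)\to Y(\one)$, and $(\Si X)(L_{\not\ge p})$ has dimension
$\le c(p)$ for all $p$.
\end{enumerate}
Then $f$ is induced by a map $X\to Y$.
\end{Thm}

\begin{proof}
In the motivic setting, replace the sections of the local model of $Y$ by their
simply connected covers. This does not change the homotopy sheaves, and it makes
$Y$ pointwise simply connected. Define a tower under $Y$ by
\[
Y_4=\Om\Si Y,\qquad F_j=\Si(Y_j/Y),\qquad Y_{j+1}=\fib(Y_j\to\Om F_j).
\]
We claim that $F_j$ has level $\ge2$ and is pointwise $j$-connective. For $j=4$
this is Lemma \ref{counit}, since $F_4$ is equivalent to the fibre of the counit.
For the inductive step apply Lemma \ref{key} with $Z=Y_j$ and $E=\Si Y$. The
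resulting map $\Si Y_{j+1}\to\Si Y$ is a retraction, so its fibre is $F_{j+1}$.

By the relative Hurewicz theorem the fibre of $Y\to Y_j$ is pointwise
$(j-1)$-connective. By (F2) and (F3), this connectivity, the formula for $Y_4$
and the fibre sequences defining $Y_{j+1}$ all survive motivic localisation. The
Nisnevich site of a smooth variety has finite homotopy dimension. Hence
$Y\simeq\lim Y_j$ in both settings.

The adjoint of $f$ is a map $f_4\colon X\to Y_4$, and we lift it through the
tower. The obstruction to lifting $f_j\colon X\to Y_j$ lies in $[\Si X,F_j]$. In
case (a) this group is zero by Lemma \ref{level}(3).

In case (b) we carry along a homotopy from $f_j(\one)$ to the composite of $u$
with $Y(\one)\to Y_j(\one)$. This gives a null-homotopy at $\one$ of
$X\to\Om F_j$. Since $F_j(L)=F_j(\one)$, it determines an element of
$[\Si X,F_j']$, which is zero by Lemma \ref{level}(4). So the null-homotopy
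extends over $L$. This gives $f_{j+1}$ together with the required homotopy at
$\one$.
\end{proof}

\begin{Cor}\label{null}
If $\Si X$ has dimension $\le0$ and $Y$ is simply connected, then every pointed
map $X\to Y$ is null-homotopic.
\end{Cor}

\begin{proof}
Use the same tower with $L$ a point. The space $\Map(X,Y_4)$ is simply connected
and $\Map(X,\Om F_j)$ is $j$-connective. So every $\Map(X,Y_j)$ is simply
connected, and their limit is connected.
\end{proof}

\begin{Thm}\label{exist}
Let $E$ be a diagram of ordinary $2$-connective spectra, of level $\ge1$, such
that $E^\sharp(p)$ has dimension $\le c(p)+1$ for all $p$. Then $E\simeq\Si X$ for
a diagram $X$ of simply connected spaces, and $X$ is unique up to equivalence.
\end{Thm}

\begin{proof}
We construct diagrams $Z_j$ of simply connected spaces, for $j\ge4$, with maps
$\varepsilon_j\colon\Si Z_j\to E$ whose fibres $F_j$ have level $\ge2$ and are
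pointwise $j$-connective. By Lemma \ref{counit} we can start with $Z_4=\Om E$.

By Lemma \ref{level}(3), $\varepsilon_j$ has a section. This gives a fibre
sequence $E\to\Si Z_j\to F_j$. Lemma \ref{key} then gives $Z_{j+1}\to Z_j$, with
pointwise $(j-1)$-connective fibre, and $\varepsilon_{j+1}$, which is homotopic
to the restriction of $\varepsilon_j$. For $X=\lim Z_j$ the map $\Si X\to E$ is
arbitrarily highly connected, hence an equivalence. Uniqueness follows from
Theorem \ref{lift}(a) and the Whitehead theorem.
\end{proof}

\section{The suspension of the complement}

The field is now perfect. Hyperplanes give rise to fundamental groups, which
Section 4 does not allow, so we deal with them first.

\begin{Prop}\label{hyp}
Let $N$ be the complement of an affine hyperplane arrangement, and let $w_j$ be
the sum of $|\mu(\zero,x)|$ over its flats $x$ of codimension $j$. Then
\[
\Sigma N_+\simeq\bigvee_{j\ge0}\bigvee^{w_j}S^1\wedge\G^{\wedge j},\qquad
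SN\simeq\bigvee_{j\ge1}\bigvee^{w_j}S^1\wedge\G^{\wedge j}.
\]
\end{Prop}

\begin{proof}
Let $N$ be the locus where nonzero affine-linear functions $g_1,\dots,g_m$ do not
vanish; constants and repetitions are allowed. They define
$g\colon N\to\G^m$. We prove the formulas by induction on $m$, together with the
assertion
\begin{equation}\tag{$*$}
g^*\colon[\Sigma(\G^m)_+,Z]\to[\Sigma N_+,Z]\text{ is onto for every pointed }Z.
\end{equation}
The case $m=0$ is trivial. Let $N'$ be the locus where $g_1,\dots,g_{m-1}$ do not
vanish, and let $N''$ be the zero set of $g_m$ in $N'$. The inductive hypothesis
applies to $N'$, and to $N''$ unless it is empty. Put $T=S^1\wedge\G$. By (F1),
$g$ induces a map of cofibre sequences
\[
\begin{CD}
N'_+@>\alpha>>T\wedge N''_+@>>>\Sigma N_+\\
@VVV@VVV@VVV\\
(\G^{m-1}\times\A^1)_+@>\beta>>T\wedge(\G^{m-1})_+@>>>\Sigma(\G^m)_+ .
\end{CD}
\]
The map $\beta$ is null, because $\A^1$ contracts to the point $1$. The middle
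vertical map has a left inverse, by $(*)$ for $N''$ with $Z=\Sigma N''_+$. So
$\alpha$ is null. The formulas now follow from \eqref{split} and the
deletion--restriction relation $w_j=w_j'+w''_{j-1}$, see \cite{OT}.

To prove $(*)$, let $a\in[\Sigma N_+,Z]$. Its restriction to $T\wedge N''_+$
extends over $T\wedge(\G^{m-1})_+$. As $\beta$ is null, it extends further to some
$b\in[\Sigma(\G^m)_+,Z]$. Then $a$ and $g^*b$ have the same restriction to
$T\wedge N''_+$. By the Puppe sequence they differ, in the group
$[\Sigma N_+,Z]$, by an element coming from $[\Sigma N'_+,Z]$. That element is in
the image of $g^*$, by $(*)$ for $N'$.
\end{proof}

Now let $\Aa$ be any affine arrangement and $L=L_\Aa$. Let $O\subseteq L$ be the
ideal of flats that lie in no hyperplane of $\Aa$. For $r\in O$ let $L^r$ consist
of the joins of $r$ with sets of hyperplanes of $\Aa$. This is the intersection
semilattice of the hyperplane arrangement induced on $K_r$. Put
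$m(r,x)=|\mu_{L^r}(r,x)|$ if $x\in L^r$, and $m(r,x)=0$ otherwise. These numbers
depend only on $[\zero,x]$ and $c$. For $x\in O$ we have $m(x,x)=1$, and
$m(r,x)=0$ if $r\ne x$.

\begin{Lem}\label{comb}
For $x\in L$ we have
$E_x(\zero)\simeq\bigvee_{r\in O}\bigvee^{m(r,x)}E_r(\zero)$.
\end{Lem}

\begin{proof}
Put $Z=L\setminus O$; we may assume that $x\in Z$. By Lemma \ref{pure}, applied on
$O$, it suffices to show that $(E_x|_O)^\sharp(r)$ is a wedge of $m(r,x)$ spheres
of dimension $c(r)+1$. By Lemma \ref{sharp}(3) this spectrum is the fibre of
$\lim_{Z\cup L_{\ge r}}E_x^\sharp\to\lim_ZE_x^\sharp$. By \eqref{limit} it is
$\Map(\Sigma\Gamma,S^{c(x)+1})$, where
\[
\Gamma=\Delta\bigl((Z\cup L_{\ge r})_{<x}\bigr)\big/\Delta(Z_{<x}).
\]
If $r\not<x$, then $\Gamma$ is a point and $m(r,x)=0$.

Let $r<x$. A chain in a union of two filters lies in one of them, and the poset
$[r,x)$ is a cone. So $\Gamma\simeq S\Delta(Z\cap(r,x))$. Send $q\in Z\cap(r,x)$
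to the join of $r$ with all hyperplanes below $q$. This is a decreasing
order-preserving retraction onto $L^r\cap(r,x)$, hence a homotopy equivalence.

If $x\notin L^r$, the latter poset has a greatest element and is contractible. If
$x\in L^r$, it is the proper part of a geometric lattice of rank $c(x)-c(r)$. It
is then a wedge of $m(r,x)$ spheres of dimension $c(x)-c(r)-2$, see \cite{Bj}. In
both cases $\Sigma\Gamma$ is a wedge of $m(r,x)$ spheres of dimension
$c(x)-c(r)$, as required.
\end{proof}

We can now define the complexes $X_p$. Let $r\in O$ with $r\ne\zero$. All elements
of $(\zero,r]$ have codimension at least two. So the suspensions occurring in
\eqref{Ep} for $E_r$ have dimension at most $c(r)-2$, and $E_r$ is pointwise
$2$-connective. Theorem \ref{exist} gives a diagram $\mathbf X_r$ of simply
connected spaces on $O$ with $\Si\mathbf X_r\simeq E_r$. Put
$X_r=\mathbf X_r(\zero)$.

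This space is simply connected with finitely generated homology, so it has the
homotopy type of a finite complex. By the uniqueness in Theorem \ref{exist},
applied on $[\zero,r]$, it depends only on that interval and on $c$. Finally put
$X_\zero=S^1$ and, for any $x\in L$,
\begin{equation}\label{Xdef}
X_x=\bigvee_{r\in O}\bigvee^{m(r,x)}X_r .
\end{equation}
By Lemma \ref{comb} and \eqref{Ep}, for $x\ne\zero$ we have
\[
\Si X_x\simeq E_x(\zero)\simeq\Map\bigl(S\Delta(\zero,x),S^{c(x)}\bigr).
\]

The geometric diagrams come from the open sets $U_p$, where $U_p$ is the
complement of the union of the flats $K_q$ with $q\not\le p$. A point lies in
$U_p$ if and only if the smallest flat through it is $\le p$. So
$U_\zero=M_\Aa$, and for an ideal $D$
\begin{equation}\label{cover}
\operatorname{colim}_{p\in D}U_p\simeq\bigcup_{p\in D}U_p .
\end{equation}
Indeed, for a map from a local scheme to the union, the set of $p\in D$ such that
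the map factors through $U_p$ has a least element. The same holds for projective
arrangements.

\begin{proof}[Proof of Theorem \ref{B}]
Let $N=\bigcup_{p\in O}U_p$ be the complement of the hyperplanes of $\Aa$.
Consider the diagram $C(p)=N/U_p$ on $O$. By \eqref{cover} its colimit over $O$ is
a point, and for $r\ne\zero$ its colimit over $O_{\not\ge r}$ is
$N/(N\setminus K_r)$. Hence $(\Si C)^\sharp(\zero)=0$. For $r\ne\zero$, (F1) and
Proposition \ref{hyp} give
\[
(\Si C)^\sharp(r)\simeq S^{c(r)+1}\wedge\G^{\wedge c(r)}\wedge(N\cap K_r)_+
\simeq S^{c(r)+1}\wedge G_r,
\]
where $G_r=\bigvee_x\bigvee^{m(r,x)}\G^{\wedge c(x)}$. By Lemma \ref{pure},
$\Si C\simeq\Si Y$ for
\[
Y=\bigvee_{r\in O\setminus\{\zero\}}\mathbf X_r\wedge G_r .
\]
The values of $Y$ are simply connected and $\Si Y$ has level $\ge1$. By Theorem
\ref{lift}(a) the stable equivalence is induced by a map $C\to Y$. The space
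$C(\zero)=N/M_\Aa$ is simply connected by (F6). So $N/M_\Aa\simeq Y(\zero)$ by
(F5).

By Proposition \ref{hyp}, $\Si N_+$ has dimension $\le0$. The map
$N_+\to N/M_\Aa$ is therefore null by Corollary \ref{null}, and \eqref{split}
gives $SM_\Aa\simeq SN\vee Y(\zero)$. Insert the formula for $SN$, which supplies
the terms with $r=\zero$, and collect the terms belonging to each flat $x$. By
\eqref{Xdef} they form $\G^{\wedge c(x)}\wedge X_x$.
\end{proof}

In the projective case the spectra $E^\sharp(p)$ have cells of high dimension, so
condition (a) fails. But the complement of a single flat has low dimension, and
this gives condition (b).

\begin{proof}[Proof of Theorem \ref{C}]
If $\Aa$ contains a hyperplane $h$, its complement is that of an affine
arrangement with semilattice $(L_\Aa)_{\not\ge h}$, and Theorem \ref{B} applies.
So assume that there are no hyperplanes.

Write $\PP^n=\PP(W)$ and $K_p=\PP(W_p)$. Let $L$ be $L_\Aa$ with a new greatest
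element $\one$, where $W_\one=0$ and $c(\one)=n+1$. Then \eqref{subadd} holds. Put
$X(p)=SU_p$. This is the cofibre of $\PP^n\to\PP^n/U_p$. Since $\PP^n$ is
connected, $X(p)$ is simply connected by (F6) and (F2).

For $p\ne\zero$ put $Q(p)=\PP^n\setminus K_p$, so that $Q(\one)=\PP^n$. The variety
\[
\{(x,\xi)\in\PP(W)\times\PP(W_p^\perp)\mid\xi(x)\ne0\}
\]
is a Zariski locally trivial bundle of affine spaces over both $Q(p)$ and
$\PP(W_p^\perp)$, naturally in $p$. By Proposition \ref{flag}, the diagram $Q$ is
therefore equivalent to $p\mapsto\PP^{c(p)-1}$.

By \eqref{cover} the colimit of $X$ over $L_{\not\ge p}$ is $SQ(p)$ for
$p\ne\zero$, and its colimit over $L$ is $X(\one)=S\PP^n$. This has three
consequences.

First, $(\Si X)(L_{\not\ge p})$ is an iterated extension of the spheres
$S^{j+1}\wedge\G^{\wedge j}$ with $1\le j<c(p)$, so it has dimension $\le c(p)$.

Second, $(\Si X)^\sharp(p)\simeq\Si\Sigma(\PP^n/Q(p))$ is $(c(p)+1)$-connective
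for $p\ne\zero$, by (F1) and (F2). As $(\Si X)^\sharp(\zero)=\Si S\PP^n$ is
connected, $\Si X$ has level $\ge1$.

Third, the whole diagram $(\Si X)^\sharp$ is constructed functorially from $Q$.
Let $X'$ and $Q'$ be the diagrams attached to $\Aa'$. We have shown that there is
an equivalence $Q\simeq Q'$. It gives an equivalence
$(\Si X)^\sharp\simeq(\Si X')^\sharp$ whose value at $\zero$ is induced by an
equivalence $u\colon SQ(\one)\to SQ'(\one)$. By Lemma \ref{sharp}(2) it comes from
an equivalence $f\colon\Si X\to\Si X'$. Since $E^\sharp(\zero)=E(\one)$ naturally
in $E$, we have $f(\one)\simeq\Si u$.

By Theorem \ref{lift}(b), $f$ is induced by a map $X\to X'$. Its value at $\zero$
is a map $SM_\Aa\to SM_{\Aa'}$, and this is an equivalence by (F5).
\end{proof}

\section{Arrangements over finite fields and over the real numbers}

We first check that Theorems \ref{A} and \ref{B} contain the two main theorems of
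\cite{BE}. Let $k$ be perfect, let $\ell$ be a prime invertible in $k$, and take
\'etale cohomology over an algebraic closure. The second formula below is already
in \cite{DGM,Ch}.

\begin{Cor}
For a projective, respectively affine, arrangement there are Galois equivariant
isomorphisms
\begin{align*}
H^i(V_\Aa,\Z_\ell)&\cong\bigoplus_{j\ge0}
H^{i-2j}\bigl(\Delta(P^{\ge j}),\Z_\ell\bigr)(-j),\\
\tilde H^i(M_\Aa,\Z_\ell)&\cong\bigoplus_{p\in P}
\tilde H_{2c(p)-i-2}\bigl(\Delta(\zero,p),\Z_\ell\bigr)(-c(p)).
\end{align*}
\end{Cor}

\begin{proof}
\'Etale cochains with their Galois action are $\A^1$-invariant and satisfy
Nisnevich descent. So they define a functor on $\HH(k)$ taking colimits to limits.
Its value on $V_\Aa\simeq\operatorname{colim}K_p$ is the \'etale cochain complex of
the variety $V_\Aa$, by the Mayer--Vietoris property for closed covers. The
cochains of $\PP^d$ are $\bigoplus_{j\le d}\Z_\ell(-j)[-2j]$, compatibly with
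restriction along the standard flag. Hence Theorem \ref{A} gives the first formula.

Smashing with $\G$ raises the degree by one and twists by $-1$. Moreover
$\tilde H^m(X_p)\cong\tilde H_{c(p)-m-1}(\Delta(\zero,p))$. Hence Theorem \ref{B}
gives the second formula.
\end{proof}

Over $\F_q$ the Frobenius map acts on $\Z_\ell(-j)$ by $q^j$. Thus the first
formula gives \eqref{BEformula}. By Poincar\'e duality the second gives the formula
of \cite{BE} for the compactly supported cohomology of $M_\Aa$.

Taking real or complex points defines functors on $\HH(\R)$ and $\HH(\C)$ that
preserve colimits and smash products. They send $\G$ to $S^0$ and $S^1$
respectively. We obtain the following.

\begin{Cor}
For an affine arrangement over $\R$, respectively $\C$, there are homotopy
equivalences
\[
S\bigl(M_\Aa(\R)\bigr)\simeq\bigvee_{p\in P}X_p,\qquad
S\bigl(M_\Aa(\C)\bigr)\simeq\bigvee_{p\in P}\Sigma^{c(p)}X_p .
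\]
For a real or complex projective arrangement, the homotopy type of the suspended
complement depends only on the combinatorial type.\qed
\end{Cor}

\begin{remark}
In the complex affine case the summands lie in the stable range, and that
statement also follows from \cite{ZZ} and the Freudenthal theorem. The real case
lies outside this range. By \cite{BBCG}, the double suspension of any finite
complex is a wedge summand of $S(M_\Aa(\R))$ for a suitable coordinate
arrangement.
\end{remark}

It remains to show that the number of suspensions in Theorems \ref{B} and \ref{C}
is the least possible.

\begin{example}
For $a\in k\setminus\{0,1\}$ let
\[
M_a=\A^1\setminus\{0,1,a\}=\PP^1\setminus\{0,1,a,\infty\}.
\]
Whether they are viewed as affine or as projective, these arrangements all have
the same combinatorial type. Their suspensions are all equivalent to a wedge of
three copies of $S^1\wedge\G$.

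The curves $M_a$ are $\A^1$-rigid, so two of them are equivalent in $\HH(k)$ only
if they are isomorphic \cite[\S3, Ex.~2.4]{MV}. By the invariance of the cross
ratio, $M_a$ is isomorphic to $M_b$ for at most six values of $b$. Over every
field with at least nine elements, the homotopy type of the complement itself is
therefore not determined by the combinatorial type.
\end{example}

\begin{thebibliography}{BBCG}

\bibitem[AK]{AK} S.~Ahearn and N.~Kuhn, \emph{Product and other fine structure in
polynomial resolutions of mapping spaces}, Algebr. Geom. Topol. 2 (2002).

\bibitem[ABH]{ABH} A.~Asok, T.~Bachmann and M.~Hopkins, \emph{On the Whitehead
theorem for nilpotent motivic spaces}, arXiv:2210.05933.

\bibitem[AWW]{AWW} A.~Asok, K.~Wickelgren and B.~Williams, \emph{The simplicial
suspension sequence in $\A^1$-homotopy}, Geom. Topol. 21 (2017).

\bibitem[BBCG]{BBCG} A.~Bahri, M.~Bendersky, F.~Cohen and S.~Gitler, \emph{The
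polyhedral product functor: a method of decomposition for moment-angle complexes,
arrangements and related spaces}, Adv. Math. 225 (2010).

\bibitem[Bj]{Bj} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of
Combinatorics, North-Holland, 1995.

\bibitem[BE]{BE} A.~Bj\"orner and T.~Ekedahl, \emph{Subspace arrangements over
finite fields: cohomological and enumerative aspects}, Adv. Math. 129 (1997).

\bibitem[BK]{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions
and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Ch]{Ch} A.~Chatzistamatiou, \emph{\'Etale cohomology of the complement of
a linear subspace arrangement}, arXiv:0709.2127.

\bibitem[DGM]{DGM} P.~Deligne, M.~Goresky and R.~MacPherson, \emph{L'alg\`ebre de
cohomologie du compl\'ement, dans un espace affine, d'une famille finie de
sous-espaces affines}, Michigan Math. J. 48 (2000).

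\bibitem[DD\O]{DDO} A.~Dubouloz, F.~D\'eglise and P.~A.~{\O}stv{\ae}r, \emph{Stable
motivic homotopy theory at infinity}, arXiv:2104.03222.

\bibitem[EE]{EE} D.~Eisenbud and E.~G.~Evans, \emph{Generating modules efficiently:
theorems from algebraic $K$-theory}, J. Algebra 27 (1973).

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory},
Springer, 1988.

\bibitem[HK]{HK} A.~Hogadi and G.~Kulkarni, \emph{Gabber's presentation lemma for
finite fields}, J. Reine Angew. Math. 759 (2020).

\bibitem[Ho]{Ho} W.~Hornslien, \emph{Polyhedral products in abstract and motivic
homotopy theory}, arXiv:2406.13540.

\bibitem[Hy]{Hy} M.~Hoyois, \emph{A quadratic refinement of the
Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

\bibitem[M1]{M1} F.~Morel, \emph{The stable $\A^1$-connectivity theorems},
$K$-Theory 35 (2005).

\bibitem[M2]{M2} F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture
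Notes in Math. 2052, Springer, 2012.

\bibitem[MV]{MV} F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of
schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[OT]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes},
Springer, 1992.

\bibitem[Ry]{Ry} G.~Rybnikov, \emph{On the fundamental group of the complement of a
complex hyperplane arrangement}, Funct. Anal. Appl. 45 (2011).

\bibitem[Sa]{Sa} C.~Schaper, \emph{Suspensions of affine arrangements}, Math. Ann.
309 (1997).

\bibitem[Sc]{Sc} C.~Schultz, \emph{The cohomology ring of the complement of a finite
family of linear subspaces in a complex projective space}, arXiv:math/0411263.

\bibitem[Va]{Va} V.~A.~Vassiliev, \emph{Topology of plane arrangements and their
complements}, Russian Math. Surveys 56 (2001).

\bibitem[WZZ]{WZZ} V.~Welker, G.~M.~Ziegler and R.~\v{Z}ivaljevi\'c, \emph{Homotopy
colimits -- comparison lemmas for combinatorial applications}, J. Reine Angew. Math.
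509 (1999).

\bibitem[ZZ]{ZZ} G.~M.~Ziegler and R.~\v{Z}ivaljevi\'c, \emph{Homotopy types of
subspace arrangements via diagrams of spaces}, Math. Ann. 295 (1993).

\end{thebibliography}
\end{document}
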